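\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\spnewtheorem{RULE}{Reduction Rule}[section]{\bfseries}{\upshape}
\spnewtheorem{BRANCHING}{Branching Rule}[section]{\bfseries}{\upshape}

\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\st{\operatorname{st}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\HFVS}{\textsc{Hypergraph Feedback Vertex Set}\xspace}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}

\title{Polynomial kernels and faster algorithms for feedback vertex sets in biclique-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Feedback vertex sets in biclique-free hypergraphs}
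\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a hypergraph of size $n$ and an integer $k$, the \HFVS problem asks whether the incidence graph can be made acyclic by deleting at most $k$ vertices together with all hyperedges that contain them.
The problem is $W[2]$-hard in general. On linear hypergraphs, the best known algorithm is randomized and takes time $2^{\cO(k^3\log k)}n^{\cO(1)}$, and no polynomial kernel was known, either for linear hypergraphs or for hypergraphs of rank three.
We show that, for all fixed $s$ and $t$, the problem has a polynomial kernel and a deterministic $2^{\cO(k\log k)}n^{\cO(1)}$-time algorithm on hypergraphs in which no $s$ vertices lie in $t$ common hyperedges.
This covers both linear hypergraphs and hypergraphs of bounded rank.
For rank $d$, we also give a deterministic algorithm running in time $d^k2^{\cO(k)}n^{\cO(1)}$.
\end{abstract}

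\section{Introduction}\label{sec:introduction}

In \FVS we have to destroy all cycles of a graph by deleting at most $k$ vertices.
The same question can be asked for a hypergraph $H=(V,E)$.
Its \emph{incidence graph} $I(H)$ is the bipartite graph on $V\cup E$ that joins each hyperedge to the vertices it contains, and $H$ is \emph{acyclic} if $I(H)$ is a forest.
As in a graph, deleting a vertex also deletes every hyperedge containing it.
A set of vertices whose deletion leaves an acyclic hypergraph is a \emph{feedback vertex set} of $H$.

\medskip
\noindent
\begin{tabular}{|p{0.97\linewidth}|}
\hline
\HFVS \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A hypergraph $H$ and a non-negative integer $k$.\\
\textbf{Question:} Does $H$ have a feedback vertex set of size at most $k$?\\
\hline
\end{tabular}
\medskip

In the incidence graph, each deletion removes a whole closed neighborhood.
A single deletion may therefore destroy arbitrarily many disjoint cycles, and the incidence graph of a \YES-instance may have arbitrarily large treewidth even for $k=1$.
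So the usual starting point for \FVS, a forest with a few additional vertices, is not available.

The problem contains \textsc{Hitting Set}, so some restriction on $H$ is needed. There are two standard ways to extend the class of graphs.
A hypergraph has \emph{rank at most $d$} if all hyperedges have at most $d$ vertices, and it is \emph{linear} if any two hyperedges share at most one vertex.
We work with a common generalization.
For integers $s,t\ge2$, we call $H$ \emph{$K_{s,t}$-free} if no $s$ vertices are contained in $t$ common hyperedges.
Linear hypergraphs are exactly the $K_{2,2}$-free ones, and hypergraphs of rank at most $d$ are $K_{d+1,2}$-free.

\paragraph{\bf Related Work.}
The first polynomial kernel for \FVS is due to Burrage et al.~\cite{Burrage}.
Bodlaender and van Dijk~\cite{BvD} reduced its size to cubic, and Thomass\'e~\cite{Thomasse} to quadratic; see also Iwata~\cite{Iwata}.
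For hypergraphs of rank at most $d$, Fujito~\cite{Fujito} gave a polynomial-time $d$-approximation.

The parameterized complexity of \HFVS was first studied by Choudhary, Kanesh, Lokshtanov, Panolan, and Saurabh~\cite{CKLPS}.
They proved that it is $W[2]$-hard in general.
They also gave a deterministic $d^{\cO(k)}n^{\cO(1)}$-time algorithm for rank at most $d$, and a randomized $2^{\cO(k^3\log k)}n^{\cO(1)}$-time algorithm for linear hypergraphs.
Their work leaves open whether linear hypergraphs admit a substantially faster algorithm, and whether either class admits a polynomial kernel.
To our knowledge, neither question has been answered since.

\paragraph{\bf Our Contribution.}
We answer both questions positively, in the more general setting of $K_{s,t}$-free hypergraphs.

\begin{theorem}\label{thm:main}
Let $s,t\ge2$ be fixed integers. On $K_{s,t}$-free hypergraphs, \HFVS
\begin{enumerate}[\rm (i)]
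\item can be solved deterministically in time $2^{\cO(k\log k)}n^{\cO(1)}$, and
\item admits a deterministic kernel of size $\cO(k^{cst})$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

In particular, the problem has a polynomial kernel on linear hypergraphs and on hypergraphs of any fixed rank. We have not tried to optimize $c$.

Both proofs reduce to incidence graphs of small cycle rank.
The algorithm gets there by branching on polynomially many candidates at each step.
The kernel gets there by finding polynomially many constraints of the form ``one of these two vertices or hyperedges must disappear''. These constraints account for all cycles that leave a certain subgraph of polynomial cycle rank.

For bounded rank, a variant of the branching step brings the dependence on $d$ down to $d^k$.

\begin{theorem}\label{thm:rank}
On hypergraphs of rank at most $d$, \HFVS can be solved deterministically in time $d^k2^{\cO(k)}n^{\cO(1)}$, where the hidden constants do not depend on $d$.
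\end{theorem}

Known lower bounds show that Theorem~\ref{thm:main} cannot be extended much.
Call a class of hypergraphs \emph{monotone} if it is closed under taking subgraphs of the incidence graph.

\begin{proposition}\label{prop:limits}
\
\begin{enumerate}[\rm (i)]
\item Let $d\ge2$ and $\varepsilon>0$. On hypergraphs of rank at most $d$, \HFVS has no kernel of size $\cO(k^{d-\varepsilon})$, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
\item If a monotone class is not $K_{s,t}$-free for any $s$ and $t$, then \HFVS is $W[2]$-hard on this class.
\end{enumerate}
\end{proposition}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:tools} develops the two tools common to all our algorithms.
We prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:rank} in Section~\ref{sec:algorithms}, and Proposition~\ref{prop:limits} in Section~\ref{sec:lower}.
Section~\ref{sec:kernel} contains the kernel, and so proves Theorem~\ref{thm:main}(ii).

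\section{Preliminaries}\label{sec:prelim}

Hypergraphs are finite, and distinct hyperedges may have the same vertex set.
Let $H=(V,E)$ be a hypergraph.
We reserve the word \emph{vertex} for the elements of $V$, and call the elements of $V\cup E$ the \emph{nodes} of $I(H)$.
The \emph{size} $n$ of $H$ is the total number of nodes and edges of $I(H)$.
We say that $H$ has \emph{codegree at most $\lambda$} if any two distinct vertices lie in at most $\lambda$ common hyperedges.

The \emph{star} $\st(v)$ of a vertex $v$ consists of $v$ and the hyperedges containing $v$. We say that $v$ \emph{hits} the nodes of its star.
For a set of nodes or a subgraph $Q$, let $h(Q)$ be the set of vertices that hit some node of $Q$.
A set $S\subseteq V$ \emph{hits} $Q$ if $S\cap h(Q)\neq\emptyset$.
For an induced subgraph $G$ of $I(H)$, we write $G\ominus S$ for the graph obtained from $G$ by removing all nodes hit by $S$, and $G\ominus v$ for $G\ominus\{v\}$.
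Thus $S$ is a feedback vertex set of $H$ if and only if it hits every cycle of $I(H)$.
A \emph{solution} is a feedback vertex set of size at most $k$. We always assume $k\ge1$.

The \emph{cycle rank} of a graph $G$ with $c(G)$ components is
\[\mu(G):=|E(G)|-|V(G)|+c(G).\]
It is the dimension of the cycle space of $G$ over the two-element field.
Removing a node of degree $\delta\ge1$ lowers the cycle rank by at most $\delta-1$.
The \emph{core} of $G$ is its maximal, possibly empty, subgraph of minimum degree at least two.
The core is an induced subgraph and contains all cycles of $G$. By maximality, a node outside the core has at most one neighbor in it.

\emph{Parameterized Complexity.}
A \emph{kernel of size $f(k)$} is a polynomial-time algorithm that maps each instance with parameter $k$ to an equivalent instance of the same problem whose size and parameter are at most $f(k)$.
We refer to Cygan et al.~\cite{Cygan} for background.
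Whenever we discuss $K_{s,t}$-free hypergraphs, $s$ and $t$ are constants.

\section{Cycle Rank and Codegree}\label{sec:tools}

\subsection{Cycle Rank}

Let $G$ be an induced subgraph of $I(H)$. The \emph{gain} of a vertex $v\in V$ in $G$ is
\[g_G(v):=\mu(G)-\mu(G\ominus v).\]
The following is the usual inequality behind the treatment of feedback sets as submodular covers~\cite{Fujito,Wolsey}.

\begin{lemma}\label{lem:gain}
If $S\subseteq V$ hits every cycle of $G$, then $\sum_{v\in S}g_G(v)\ge\mu(G)$.
\end{lemma}
\begin{proof}
The cycle space of $G\ominus v$ is a subspace of codimension $g_G(v)$ in the cycle space of $G$.
The intersection of these subspaces over all $v\in S$ is the cycle space of the forest $G\ominus S$, which has codimension $\mu(G)$.
The codimension of an intersection is at most the sum of the codimensions.
\qed
\end{proof}

A node of degree at least three in the core of $G$ is a \emph{branch node}.
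We partition the nodes of the core into \emph{pieces}.
Each branch node is a piece by itself. The other pieces are the node sets of the components that remain when the branch nodes are removed from the core.
Each of these is a path of nodes of degree two, or a component of the core that is a cycle.

\begin{lemma}\label{lem:pieces}
The graph $G$ has at most $5\mu(G)$ pieces.
A set $S\subseteq V$ hits every cycle of $G$ if and only if removing all pieces hit by $S$ turns $G$ into a forest.
\end{lemma}
\begin{proof}
Let $C$ be the core, and set $\mu:=\mu(G)$ and $c:=c(C)$.
Then $\sum_{x\in V(C)}(\deg_C(x)-2)=2(\mu-c)$.
Hence there are at most $2(\mu-c)$ branch nodes, and their degrees sum to at most $6(\mu-c)$.
Each path piece is joined to branch nodes by two edges, so there are at most $3(\mu-c)$ path pieces.
There are at most $c$ cycle pieces, and the bound follows.

Every cycle of $G$ is a union of pieces. So $S$ hits a cycle if and only if the cycle meets a piece hit by $S$.
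\qed
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that $\mu(G)\le2k$, and let $\cM$ be a family of subsets of $V$.
In time $2^{\cO(k+|\cM|)}n^{\cO(1)}$ we can decide whether some set of at most $k$ vertices hits every cycle of $G$ and intersects every member of $\cM$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces}, it suffices to try each of the at most $2^{10k}$ families $\cQ$ of pieces whose removal leaves a forest, and to test whether $k$ vertices can intersect all members of $\cM\cup\{h(Q):Q\in\cQ\}$.
This is a set cover problem with a universe of at most $|\cM|+10k$ elements, which is solved by dynamic programming over the subsets of the universe.
\qed
\end{proof}

\subsection{Bounding the Codegree}

Two hyperedges with two common vertices form a cycle of length four in the incidence graph.
We use these short cycles to remove large overlaps.
The rule below follows the common-neighborhood rules of Philip, Raman, and Sikdar~\cite{PRS} for \textsc{Dominating Set}.
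For $2\le j\le s$, let $\lambda_j:=t(k+1)^{s-j}$.
We maintain a family $\cA$ of vertex sets, which is initially empty.

\begin{RULE}[Overlap rule]\label{rule:overlap}
Let $2\le j<s$, and suppose that every set of $j+1$ vertices lies in at most $\lambda_{j+1}$ hyperedges.
If a set $A$ of $j$ vertices lies in more than $\lambda_j$ hyperedges, then add $A$ to $\cA$ and remove all hyperedges containing $A$.
\end{RULE}

\begin{proposition}\label{prop:codegree}
Given a $K_{s,t}$-free hypergraph $H=(V,E)$ and an integer $k$, we can compute in polynomial time a hypergraph $H'=(V,E')$ with $E'\subseteq E$, and a family $\cA$ of $\cO(k^{s-1})$ sets of fewer than $s$ vertices each, such that
\begin{enumerate}[\rm (i)]
\item $H'$ has codegree at most $\lambda:=t(k+1)^{s-2}$, and
\item a set is a solution for $H$ if and only if it is a solution for $H'$ and intersects every member of $\cA$.
\end{enumerate}
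\end{proposition}
\begin{proof}
Apply Reduction Rule~\ref{rule:overlap} exhaustively for $j=s-1,s-2,\ldots,2$, in this order.
The hypothesis of the rule holds for $j=s-1$ because $H$ is $K_{s,t}$-free, and for smaller $j$ because the rule has been exhausted for $j+1$.
At the end the codegree is at most $\lambda_2=\lambda$.

Consider one application of the rule, and let $S$ be a set of at most $k$ vertices.
If $S$ is disjoint from $A$, then each vertex of $S$ lies in at most $\lambda_{j+1}$ of the hyperedges containing $A$.
So more than $\lambda_j-k\lambda_{j+1}=\lambda_{j+1}\ge2$ of these hyperedges are not hit.
Two of them, together with two vertices of $A$, form a cycle that $S$ does not hit.
Hence every solution intersects $A$.
Conversely, a set that intersects $A$ hits every removed hyperedge, and thus every cycle through one of them. This proves (ii).

It remains to shrink $\cA$.
By the Sunflower Lemma~\cite{ER}, among more than $j!(k+1)^j$ distinct sets of size $j$ there are $k+2$ whose pairwise intersections are all equal to one set $Y$, and they can be found in polynomial time (see~\cite{Cygan}).
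A set of at most $k$ vertices that intersects $k+1$ of them must intersect $Y$, and hence also the last one.
We may therefore discard one of them without affecting (ii).
Repeating this leaves $\cO(k^{s-1})$ sets.
\qed
\end{proof}

\section{FPT Algorithms}\label{sec:algorithms}

Several algorithms for \FVS exploit the fact that a solution is incident with a large share of the edges~\cite{BBG,Cygan}; Choudhary et al.~\cite{CKLPS} use this idea for hypergraphs.
We use a version that discounts nodes of degree two, so that no reduction rules for long paths are needed.

Let $H$ be a hypergraph, let $\mu:=\mu(I(H))$, and let $C$ be the core of $I(H)$.
Set $\beta(x):=\deg_C(x)-2$ for the nodes $x$ of $C$, and $\beta(x):=0$ for all other nodes.
For a set $X$ of nodes, let $\beta(X):=\sum_{x\in X}\beta(x)$.
The function $\beta$ is non-negative, and its total is at most $2\mu$.

\begin{lemma}\label{lem:stars}
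Every solution $S$ for $H$ satisfies $\sum_{v\in S}\beta(\st(v))\ge\mu-k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gain} applied to $C$, it suffices to show that $g_C(v)\le\beta(\st(v))+1$ for every vertex $v$.
If $v$ is not in $C$, then it hits at most one node $e$ of $C$, and removing $e$ lowers the cycle rank by at most $\beta(e)+1$.
If $v$ is in $C$, then we first remove $v$, which lowers the cycle rank by at most $\beta(v)+1$.
Each hyperedge $e$ of $C$ containing $v$ now has degree $\beta(e)+1$, so its removal lowers the cycle rank by at most $\beta(e)$.
\qed
\end{proof}

\subsection{$K_{s,t}$-free Hypergraphs}

A large hyperedge contributes to the stars of many vertices, so there may be many vertices whose stars have large weight.
In that case we guess that the hyperedge is hit, and postpone the choice of the vertex that hits it.

\begin{lemma}\label{lem:candidates}
Suppose that $H$ has codegree at most $\lambda$, where $\lambda\ge1$, and that $\mu>2k$.
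In polynomial time we can compute a set $X$ of at most $40k^2\lambda$ non-isolated nodes of $I(H)$ such that every solution hits a node of $X$.
\end{lemma}
\begin{proof}
Call a node $x$ \emph{heavy} if $\beta(x)\ge\mu/(16k^2\lambda)$, and call a vertex $v$ \emph{rich} if $\beta(\st(v))\ge\mu/(2k)$.
Let $R$ be the set of rich vertices whose stars contain no heavy node, and let $X$ consist of $R$ and all heavy nodes.
No node of $X$ is isolated.
As $\mu-k>\mu/2$, Lemma~\ref{lem:stars} shows that every solution contains a rich vertex. This vertex hits a node of $X$.

There are at most $32k^2\lambda$ heavy nodes.
Suppose that $R$ contains $8k$ vertices.
Any two of their stars share at most $\lambda$ nodes, none of which is heavy.
So the union $U$ of the $8k$ stars satisfies
\[
\beta(U)\ \ge\ 8k\cdot\frac{\mu}{2k}-\binom{8k}{2}\cdot\lambda\cdot\frac{\mu}{16k^2\lambda}\ >\ 2\mu,
\]
which is impossible. Thus $|X|\le32k^2\lambda+8k\le40k^2\lambda$.
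\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(i)]
Compute $H'$, $\cA$, and $\lambda$ by Proposition~\ref{prop:codegree}.
A \emph{state} of our search is a pair $(D,M)$, where $D$ is a set of vertices guessed to be in the solution and $M$ is a set of hyperedges of $H'$ guessed to be hit.
We start from $(\emptyset,\emptyset)$, and abandon a state if $|D|>k$ or $|M|>kt$.
Let $H_{D,M}$ be the hypergraph on $V$ formed by those hyperedges of $H'$ that are disjoint from $D$ and do not belong to $M$.
We apply the first applicable rule among the following.

\begin{BRANCHING}\label{br:sets}
If some $A\in\cA$ is disjoint from $D$, then branch on adding one vertex of $A$ to $D$.
\end{BRANCHING}

\begin{BRANCHING}\label{br:candidates}
Suppose that $\mu(I(H_{D,M}))>2k$.
Let $X$ be the set given by Lemma~\ref{lem:candidates} for $H_{D,M}$, and let $Y$ be the set of vertices outside $D$ that lie in at least $t$ hyperedges of $M$.
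Branch on the choice of a node $x\in X\cup Y$. Add $x$ to $D$ if it is a vertex, and to $M$ otherwise.
\end{BRANCHING}

If neither rule applies, we use Lemma~\ref{lem:base} to look for a set of at most $k$ vertices that contains $D$, hits every member of $M$, and hits every cycle of $I(H_{D,M})$.
We answer \YES\ if such a set is found in some state.
Such a set intersects every member of $\cA$ and hits every cycle of $I(H')$, so it is a solution for $H$.

Conversely, let $S$ be a solution for $H$.
We follow a branch along which $D\subseteq S$ and $S$ hits every member of $M$.
In Branching Rule~\ref{br:sets} we choose a vertex of $A\cap S$.
In Branching Rule~\ref{br:candidates} we choose a vertex of $Y\cap S$ if there is one, and otherwise a node of $X$ hit by $S$.
Clearly $|D|\le k$ throughout.

When a hyperedge $e$ is added to $M$, it is disjoint from $D$, so it contains a vertex $v\in S\setminus D$. Charge $e$ to $v$.
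At this moment $v\notin Y$, so fewer than $t$ hyperedges have been charged to $v$ before.
Hence $|M|\le kt$ throughout, and the branch is never abandoned.
It ends in a state where $S$ satisfies the conditions tested by Lemma~\ref{lem:base}, so the algorithm answers \YES.

The vertices of $D$ are isolated in $I(H_{D,M})$, so they are not in $X$.
Thus every branching step increases $|D|+|M|$, and the search tree has depth at most $k(t+1)+1$.
Any $t$ hyperedges have fewer than $s$ common vertices, so $|Y|\le s(kt)^t$.
A state therefore has at most $40k^2\lambda+s(kt)^t=k^{\cO(1)}$ children, and there are $2^{\cO(k\log k)}$ states.
Each is processed in time $2^{\cO(k)}n^{\cO(1)}$.
\qed
\end{proof}

\subsection{Hypergraphs of Bounded Rank}

When the rank is bounded, the stars have small total weight. This allows us to guess several vertices of the solution at once.

\begin{proof}[of Theorem~\ref{thm:rank}]
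A state is now a set $D$ of at most $k$ vertices, initially empty.
Let $H_D$ consist of the hyperedges disjoint from $D$, and define $\mu$, $\beta$, and stars with respect to $H_D$.
If $\mu\le2k$, then Lemma~\ref{lem:base} decides in time $2^{\cO(k)}n^{\cO(1)}$ whether some solution contains $D$.
Otherwise we apply the following rule.

\begin{BRANCHING}\label{br:rank}
Order $V\setminus D$ by non-increasing weight $\beta(\st(v))$.
For every $j\in\{1,\ldots,k-|D|\}$ and every set $J$ of $j$ vertices among the first $4dj$ in this order, branch on adding $J$ to $D$.
\end{BRANCHING}

Let $S\supseteq D$ be a solution. We claim that $J\subseteq S$ in some branch.
Otherwise, for every $j\le|S\setminus D|$, the $j$th vertex of $S\setminus D$ comes after position $4dj$.
Its weight is then at most the average weight in positions $4d(j-1)+1,\ldots,4dj$.
Every node lies in at most $d$ stars, so the total weight of all vertices is at most $2d\mu$.
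It follows that $S\setminus D$ has weight at most $2d\mu/(4d)=\mu/2<\mu-k$.
But $S\setminus D$ is a solution for $H_D$, which contradicts Lemma~\ref{lem:stars}.

For a given $j$ there are at most $\binom{4dj}{j}\le(4\mathrm{e}d)^j$ branches, and there are $2^k$ sequences of positive integers with sum at most $k$.
So the number of states is at most $(8\mathrm{e}d)^k$.
\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both parts of Proposition~\ref{prop:limits} are direct consequences of known results.

\begin{proof}[of Proposition~\ref{prop:limits}]
Dell and van Melkebeek~\cite{DvM} proved that, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, no polynomial-time algorithm maps instances of \textsc{Hitting Set} with sets of size exactly $d\ge2$ and budget $k$ to equivalent instances of any fixed problem with $\cO(k^{d-\varepsilon})$ bits.
Given such an instance, form a hypergraph with two copies of each set.
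A hitting set removes all hyperedges, while a set that is not hit leaves a cycle of length four.
So the hitting sets are exactly the feedback vertex sets.
A hypergraph of size $m$ can be encoded with $\cO(m\log m)$ bits, and (i) follows.

A class as in (ii) has every complete bipartite graph as a subgraph of one of its incidence graphs.
By monotonicity it contains all hypergraphs, and so the $W[2]$-hardness proved in~\cite{CKLPS} applies.
\qed
\end{proof}

\section{Polynomial Kernels}\label{sec:kernel}

The main step towards Theorem~\ref{thm:main}(ii) is the following proposition.
Starting from any feedback vertex set $Z$, it describes all solutions by a subgraph of small cycle rank and a short list of pairs of nodes.
A set of vertices \emph{hits} a pair of nodes if it hits at least one of them.

\begin{proposition}\label{prop:sparsify}
Let $H$ have codegree at most $\lambda$, where $\lambda\ge1$, and let $Z$ be a feedback vertex set of $H$.
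In polynomial time we can compute an induced subgraph $G$ of $I(H)$, a set $\cK$ of pairs of nodes of $I(H)$, and a set $E_0$ of hyperedges such that
\begin{enumerate}[\rm (i)]
\item a set of at most $k$ vertices is a solution if and only if it hits every cycle of $G$ and every pair in $\cK$,
\item $\mu(G)$, $|\cK|$, and $|E_0|$ are bounded by a fixed polynomial in $k$, $\lambda$, and $|Z|$, and
\item every hyperedge in the core of $G$ either belongs to $E_0$ or has all its vertices in~$G$.
\end{enumerate}
\end{proposition}

The pairs in $\cK$ play the role of the double edges in the kernels for graphs~\cite{Burrage,BvD}, where many disjoint paths between two vertices force one of the two into the solution.
For hypergraphs, disjointness is not enough, because one vertex can hit many disjoint paths.
We first identify the right substitute.

\subsection{Links}

Let $H$, $\lambda$, and $Z$ be as in Proposition~\ref{prop:sparsify}, and let $F_Z$ be the forest $I(H)\ominus Z$.
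A hyperedge $e$ is \emph{$Z$-outer} if it intersects $Z$. In this case we fix an \emph{owner} $z(e)\in e\cap Z$.
A \emph{$Z$-attachment} is an edge $eu$ of $I(H)$ where $e$ is $Z$-outer and $u\in V\setminus Z$.

A hyperedge of $F_Z$ lies in the same component of $F_Z$ as all its vertices.
Hence, for every component $K$ of $F_Z$,
\begin{equation}\label{eq:component}
h(K)\subseteq V(K),\quad\text{and every edge of $I(H)$ leaving $K$ is a $Z$-attachment.}
\end{equation}

A \emph{$Z$-link} is an ordered pair $(eu,e'u')$ of distinct $Z$-attachments such that $u$ and $u'$ lie in the same component of $F_Z$.
We allow $e=e'$ or $u=u'$, but not both.
The \emph{path} of the link is the $uu'$-path in $F_Z$, and its \emph{ends} are $e$ and $e'$.
The link has four \emph{keys}, namely the ordered pairs
\[
(e,e'),\qquad (z(e),e'),\qquad (e,z(e')),\qquad (z(e),z(e')).
\]
The \emph{type} of a key is the number of its entries that are vertices.
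Since a hyperedge contains its owner, a set that hits a key of a link also hits one of the ends of the link.

Let
\[
c_0:=k+2,\qquad c_1:=k(1+\lambda c_0)+2,\qquad c_2:=k(1+2\lambda c_1)+2.
\]
A family $\cL$ of $Z$-links is \emph{admissible} if
\begin{enumerate}[(1)]
\item $h(P)\cap h(P')=\emptyset$ for the paths $P$ and $P'$ of any two distinct links in $\cL$, and
\item for $i\in\{0,1,2\}$, every key of type $i$ belongs to at most $c_i$ links in $\cL$.
\end{enumerate}
A key of type $i$ is \emph{full} for $\cL$ if it belongs to exactly $c_i$ links in $\cL$.
Each link has a key of type~$2$. So an admissible family has at most $c_2|Z|^2$ links, and hence at most $4c_2|Z|^2$ full keys.

\begin{lemma}\label{lem:full}
If $\cL$ is admissible, then every solution hits every key that is full for~$\cL$.
\end{lemma}
\begin{proof}
Suppose that a solution $S$ does not hit a full key $(x,x')$ of type $i$.
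Let $\cL'$ be the set of the $c_i$ links in $\cL$ with this key.
The first ends of these links have a common owner $z$, and their second ends have a common owner $z'$.
Say that a vertex \emph{spoils} a link if it hits its path or one of its ends.

Let $v\in S$. By (1), it hits the path of at most one link in $\cL'$.
If $x$ is a hyperedge, then $x$ is the first end of all links in $\cL'$, and $v$ does not hit it.
If $x$ is a vertex, then $x=z\neq v$, so at most $\lambda$ hyperedges $e$ contain both $z$ and $v$.
The links in $\cL'$ with a given first end $e$ all have the key $(e,x')$, which has type $i-1$.
So in this case $v$ hits the first ends of at most $\lambda c_{i-1}$ links in $\cL'$.
The same reasoning applies to second ends.
By the definition of $c_i$, the vertices of $S$ therefore spoil at most $c_i-2$ links in $\cL'$.

Let $(e_1u_1,e_1'u_1')$ and $(e_2u_2,e_2'u_2')$ be two links in $\cL'$ that are not spoiled, with paths $P_1$ and $P_2$.
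Consider the closed walk that goes from $z$ through $e_1$, $P_1$, and $e_1'$ to $z'$, and returns through $e_2'$, $P_2$, and $e_2$.
Since $e_1$ and $e_1'$ are not hit, $z$ and $z'$ are not in $S$. Hence $S$ hits no node of this walk.
The paths $P_1$ and $P_2$ are disjoint by (1), and $e_1u_1\neq e_1'u_1'$, so the walk uses the edge $e_1u_1$ exactly once.
It therefore contains a cycle, which is not hit by $S$. This is a contradiction.
\qed
\end{proof}

Next we show that a few vertices hit the paths of all links that have no full key. The proof is the standard bottom-up greedy argument for subtrees of a tree.

\begin{lemma}\label{lem:cover}
In polynomial time we can compute an admissible family $\cL$ of $Z$-links and a set $W\subseteq V\setminus Z$ with $|W|\le|\cL|$ such that, for every $Z$-link, either one of its keys is full for $\cL$ or its path is hit by $W$.
\end{lemma}
\begin{proof}
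Root each component of $F_Z$ that contains a vertex at one of its vertices.
If $P$ is the path of a link, then $V(P)\cup h(P)$ induces a subtree $T_P$ of $F_Z$.
Every hyperedge of $T_P$ has its parent in $T_P$.
So the node of $T_P$ closest to the root is a vertex. We call it the \emph{top} of the link.
Note that the vertices in $T_P$ are exactly those of $h(P)$.

Scan all links in order of non-increasing depth of their tops, and add a link to $\cL$ whenever $\cL$ remains admissible.
Let $W$ be the set of tops of the links in $\cL$.

Consider a link with path $P$ and with no full key.
If it belongs to $\cL$, then its top lies in $W\cap h(P)$.
Otherwise it was rejected because of (1). So $T_P$ intersects $T_{P'}$ for the path $P'$ of a link chosen earlier.
Both tops are ancestors of a common node $y$ of the two subtrees, and the top $w$ of the earlier link is at least as deep as the other.
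Thus $w$ lies on the path from $y$ to the top of $T_P$, and $w\in W\cap h(P)$.
\qed
\end{proof}

\subsection{Reducing the Cycle Rank}

We use links twice. The first round bounds the number of relevant attachments of each component, and the second bounds the number of relevant components.

\begin{proof}[of Proposition~\ref{prop:sparsify}]
Let $\cL_1$ and $W$ be given by Lemma~\ref{lem:cover}, and set $Z':=Z\cup W$.
Then $Z'$ is a feedback vertex set, and $F_{Z'}=F_Z\ominus W$.
Greedily choose a family $\cL_2$ of $Z'$-links that is maximal subject to being admissible and having at most one link in each component of $F_{Z'}$.
\emph{Mark} the components that contain the path of a link in $\cL_2$.
By \eqref{eq:component}, links in different components automatically satisfy condition (1).
So, by maximality, every $Z'$-link in an unmarked component has a key that is full for $\cL_2$.

Let $\cK$ be the set of all keys that are full for $\cL_1$ or for $\cL_2$.
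Call a hyperedge $e$ \emph{doomed} if $h(\{x,x'\})\subseteq e$ for some $(x,x')\in\cK$.
A set that hits all pairs in $\cK$ hits all doomed hyperedges.
Let $G$ be the subgraph of $I(H)$ induced by
\begin{itemize}
\item the vertices of $Z'$,
\item the nodes of the marked components, and
\item the $Z'$-outer hyperedges that are not doomed.
\end{itemize}
Let $E_0$ be the set of $Z'$-outer hyperedges that have degree at least two in $G$.
A hyperedge in the core of $G$ that is not in $E_0$ lies in a marked component, so (iii) follows from \eqref{eq:component}.

\medskip
We now prove (i). A solution hits every cycle of $G$, and it hits every pair in $\cK$ by Lemma~\ref{lem:full}, applied to $Z$ and to $Z'$.
Conversely, suppose that $S$ hits all cycles of $G$ and all pairs in $\cK$, but misses a cycle $C$ of $I(H)$.
Then $C$ contains no doomed hyperedge and is not contained in $G$. So it meets an unmarked component $K$.
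As $K$ is a tree, $C$ is not contained in $K$, and so at least two edges of $C$ leave $K$.
By \eqref{eq:component}, these two edges form a $Z'$-link in $K$.
This link has a key in $\cK$, so $S$ hits one of its ends.
Both ends lie on $C$, a contradiction.

\medskip
It remains to prove (ii). We have
\[
|\cL_1|\le c_2|Z|^2,\qquad |Z'|\le|Z|+|\cL_1|,\qquad |\cL_2|\le c_2|Z'|^2,
\]
and $|\cK|\le4|\cL_1|+4|\cL_2|$. Since $c_2=\cO(k^3\lambda^2)$, all these numbers are polynomially bounded.

We claim that at most $|Z|+3|\cL_1|$ edges of $G$ leave any marked component $K$.
Each such edge is a $Z'$-attachment $eu$ with $u$ in $K$ and $e$ not doomed. We distinguish two cases.

First, consider the edges with $e\cap Z=\emptyset$. Then $e$ is a node of $F_Z$ and contains a vertex of $W$.
For each $w\in W$, the nodes of $\st(w)$ in $F_Z$ form a connected subgraph disjoint from $K$.
As $F_Z$ is a forest, at most one edge joins this subgraph to $K$.
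So there are at most $|W|\le|\cL_1|$ edges of the first kind.

Second, consider the edges with $e\cap Z\neq\emptyset$. These are $Z$-attachments.
Label such an edge by $e$ if $e$ is an end of a link in $\cL_1$, and otherwise by the owner $z(e)\in Z$ used in the first round.
There are at most $2|\cL_1|+|Z|$ labels.
Suppose that two distinct such edges $eu$ and $e'u'$ have the same label.
They form a $Z$-link whose path lies in $K$, and so is not hit by $W$.
By Lemma~\ref{lem:cover}, this link has a key $(x,x')$ that is full for $\cL_1$.
\begin{itemize}
\item If the common label is a hyperedge, then $e=e'$ and $x,x'\in\{e,z(e)\}$.
\item If the common label is a vertex $z$, then neither $e$ nor $e'$ is an end of a link in $\cL_1$. So neither occurs in a full key, and $x=x'=z$.
\end{itemize}
In both cases $h(\{x,x'\})\subseteq e$, so $e$ is doomed, a contradiction.
Thus the labels are distinct, and the claim follows.

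Let $B$ be the set of edges of $G$ that either leave a marked component, or join a vertex of $Z'$ to a hyperedge containing at least two vertices of $Z'$.
By the claim and the bound on the codegree,
\[
|B|\le|\cL_2|\,(|Z|+3|\cL_1|)+\lambda|Z'|^2.
\]
In $G-B$, every marked component is a component by itself, and every $Z'$-outer hyperedge has degree at most one.
Hence $G-B$ is a forest, and $\mu(G)\le|B|$.
Finally, every hyperedge of $E_0$ is incident with an edge of $B$, so $|E_0|\le|B|$.
\qed
\end{proof}

\subsection{Reducing the Number of Vertices}

After Proposition~\ref{prop:sparsify}, only polynomially many objects need to be hit, but each may be hit by many vertices.
We use $K_{s,t}$-freeness once more to show that these vertices fall into polynomially many equivalence classes.

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
If $n\ge2^{k^2}$, then the algorithm of Theorem~\ref{thm:main}(i) runs in polynomial time, and we output a trivial equivalent instance.
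So assume that $n<2^{k^2}$.
Compute $H'$, $\cA$, and $\lambda$ by Proposition~\ref{prop:codegree}.

We find a feedback vertex set $Z$ of $H'$ with the greedy algorithm for submodular cover~\cite{Wolsey}.
Starting from $Z=\emptyset$, and while $I(H')\ominus Z$ has a cycle, add to $Z$ a vertex of maximum gain in $I(H')\ominus Z$.
If $H'$ has a solution, then by Lemma~\ref{lem:gain} each step multiplies the cycle rank by at most $1-1/k$.
Since
\[
n(1-1/k)^{k^3}\le2^{k^2}\mathrm{e}^{-k^2}<1,
\]
the process then stops within $k^3$ steps.
If it does not, we output a trivial \NO-instance. So we may assume that $|Z|\le k^3$.

Apply Proposition~\ref{prop:sparsify} to $H'$ and $Z$ to obtain $G$, $\cK$, and $E_0$, and let $\cQ$ be the set of pieces of $G$.
Call a number \emph{small} if it is at most $f(s,t)\,k^{c's}$ for some function $f$ and some absolute constant $c'$.
Then $\lambda$, $|\cA|$, $|\cK|$, $|E_0|$, and $\mu(G)$ are small, and so is $|\cQ|$ by Lemma~\ref{lem:pieces}.
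By Propositions~\ref{prop:codegree} and~\ref{prop:sparsify} and Lemma~\ref{lem:pieces}, a set $S$ of at most $k$ vertices is a solution for $H$ if and only if
\begin{enumerate}[(a)]
\item $S$ intersects every member of $\cA$,
\item $S$ hits every pair in $\cK$, and
\item removing the pieces hit by $S$ turns $G$ into a forest.
\end{enumerate}
The \emph{trace} of a vertex $v$ records which members of $\cA$ contain $v$, and which members of $\cK$ and $\cQ$ are hit by $v$.
Conditions (a)--(c) depend only on the set of traces of the vertices in $S$.

We claim that there are $\cO(k^{c''st})$ distinct traces, for an absolute constant $c''$.
Let $V_1$ consist of the vertices that lie in a member of $\cA$, are an entry of a pair in $\cK$, or are branch nodes of $G$.
Let $E_1$ consist of $E_0$ and the hyperedges that are entries of pairs in $\cK$.
Both $|V_1|$ and $|E_1|$ are small, so it suffices to count the traces of vertices $v\notin V_1$.

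Such a vertex lies in no member of $\cA$, and the pairs it hits are determined by the set $E_1(v):=\{e\in E_1:v\in e\}$.
If $v$ is not a node of $G$, then by Proposition~\ref{prop:sparsify}(iii) all nodes of the core that it hits belong to $E_0$. So $E_1(v)$ also determines the pieces it hits.
If $v$ is a node of $G$, then it either has degree two in the core, or lies outside the core and has at most one neighbor in it.
As $G$ is an induced subgraph, $v$ then hits at most three nodes of the core, and so at most three pieces.
Hence the trace of $v$ is determined by $E_1(v)$ and one of at most $1+(|\cQ|+1)^3$ further possibilities.

There are at most $(|E_1|+1)^{t-1}$ subsets of $E_1$ of size less than $t$.
Since $H$ is $K_{s,t}$-free, at most $(s-1)|E_1|^t$ vertices $v$ have $|E_1(v)|\ge t$.
This bounds the number of distinct sets $E_1(v)$, and proves the claim.

Let $G^\circ$ be the multigraph obtained from the core of $G$ by shrinking each path piece to a node, and each cycle piece to a node with a loop.
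It has $|\cQ|$ nodes and at most $|\cQ|+\mu(G)$ edges.
Condition (c) holds if and only if removing the corresponding nodes turns $G^\circ$ into a forest.
So the answer for $(H,k)$ is determined by $k$, the numbers $|\cA|$ and $|\cK|$, the multigraph $G^\circ$, and the list of distinct traces written as bit vectors.

Deciding from these data whether at most $k$ of the traces together satisfy (a)--(c) is a problem in NP that does not depend on $s$ or $t$.
Since \FVS on simple undirected graphs is NP-complete~\cite{GJ}, a fixed polynomial-time reduction turns these data into an equivalent instance of \FVS.
This instance has size $\cO(k^{cst})$ for an absolute constant $c$, and we may assume that its budget does not exceed its size.
A simple graph is a linear hypergraph of rank two, so it is $K_{s,t}$-free. This instance is the required kernel.
\qed
\end{proof}

Since the output is always a simple graph, the same algorithm is a polynomial kernel for the restriction of the problem to rank at most $d$, for every fixed $d\ge2$.
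Its size is $k^{\cO(d)}$, and by Proposition~\ref{prop:limits}(i) this exponent is optimal up to a constant factor, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

\end{document}
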